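\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\A}{\mathbb{F}_q[T]}
\newcommand{\Kinf}{K_\infty}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\title[The distribution of $\alpha\pi$ modulo one: a short proof]{The distribution of $\alpha\pi$ modulo one in $\Fq(T)$: a short proof of Molla's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

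\begin{document}

\begin{abstract}
Molla recently obtained two asymptotic formulas for the number of irreducible $\pi\in\A$ of given degree with $\nrm{\alpha\pi}$ small. They lead to infinitely many solutions of $\nrm{\alpha\pi}<|\pi|^{-\theta}$ for each irrational $\alpha\in\Fq((1/T))$ and each $\theta<\sqrt2-1$, when $q$ is a large enough power of an odd prime. We give a short proof of a single theorem which contains both formulas, allows smaller $q$, and replaces $\sqrt2-1$ by $\frac12$. We keep one of the external inputs of the original proof, an estimate of Sawin and Shusterman for the M\"obius function along a progression. The rest of the argument is a dimension count and an average over translations. In a separate section we remove the squarefreeness hypothesis from another theorem of Molla, which gives, for all irrational $\alpha$, an exponent tending to $1$ as $q\to\infty$.
\end{abstract}

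\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In what follows $\Fq$ is a finite field of characteristic $p$, and $e=2.718\ldots$.

The starting point of the subject is a classical statement about the distance $\nrm{x}$ from a real number $x$ to $\mathbb Z$.

\begin{theorem}[Dirichlet]
If $\alpha\in\mathbb R\setminus\mathbb Q$, then $\nrm{m\alpha}<m^{-1}$ has infinitely many solutions $m\in\mathbb N$.
\end{theorem}

When $m$ has to be prime, one asks for infinitely many solutions of $\nrm{m\alpha}<m^{-\theta}$ with $\theta$ as large as possible. Vinogradov~\cite{Vinogradov} showed that every $\theta<\frac15$ is admissible. The bound was raised to $\frac14$ by Vaughan~\cite{Vaughan} and to $\frac3{10}$ by Harman~\cite{Harman}, and after further steps to $\frac{16}{49}$ by Heath-Brown and Jia~\cite{HBJ} and to $\frac13$ by Matom\"aki~\cite{Matomaki}. Baier and Molla~\cite{BM} derived the exponent $\frac13$ over $\Fq(T)$, for odd $q\ge7$, from Weil's Riemann Hypothesis. Quadratic extensions are treated in~\cite{BM,Mo2}.

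The first exponent beyond $\frac13$ over $\Fq(T)$ is due to Molla~\cite{Mo}, who brought in the work of Sawin and Shusterman~\cite{SS,SS2} on the M\"obius function. For odd $p$ and $q$ large in terms of $p$ and $\theta$, that paper reaches every $\theta<\sqrt2-1$ for all irrational $\alpha$, and every $\theta<\frac12$ under conditions on the partial quotients of $\alpha$. Our purpose is to prove its main results more simply. The simpler argument also shows that every $\theta<\frac12$ can be reached without such conditions.

\subsection{The function field setting}
We keep the notation of~\cite{Mo}. The field $\Kinf=\Fq((1/T))$ carries the absolute value $|x|=q^{\deg x}$, and $\nrm x=\min_{R\in\A}|x-R|$. Thus $\nrm{x+y}\le\max(\nrm x,\nrm y)$, and $\nrm{gx}\le|g|\,\nrm x$ for $g\in\A$. A \emph{prime} of $\A$ is a monic irreducible polynomial. The monic polynomials of degree $n$ form the set $\M_n$, and the primes among them the set $\PP_n$. From now on $\alpha$ always denotes an element of $\Kinf\setminus\Fq(T)$, and $\theta(\alpha)$ is the supremum of those $\theta$ for which infinitely many primes $\pi$ satisfy $\nrm{\alpha\pi}<|\pi|^{-\theta}$.

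\subsection{Diophantine sets}
For $\beta\in\Kinf$ and integers $n,\kappa\ge0$, the associated \emph{Diophantine set} is
\[
\V_n(\beta,\kappa)=\{f\in\M_n:\ \nrm{\beta f}<q^{-\kappa}\}.
\]
It is cut out of $\M_n$ by $\kappa$ linear equations, one for each of the coefficients of $T^{-1},\dots,T^{-\kappa}$ in $\beta f$. With $\Lambda$ the von Mangoldt function, the formulas to be proved are
\begin{equation}\label{eq:asymp}
\sum_{f\in\V_n(\alpha,\kappa)}\Lambda(f)=q^{n-\kappa}\bigl(1+O(q^{-cn})\bigr),\qquad
\#\bigl(\PP_n\cap\V_n(\alpha,\kappa)\bigr)=\frac{q^{n-\kappa}}n\bigl(1+O(q^{-cn})\bigr).
\end{equation}

\subsection{Continued fractions}
Let $p_i/q_i$ ($i\ge0$) be the convergents of $\alpha$, in lowest terms with $q_i$ monic, and let $d_i=\deg q_i$. We use only the basic facts (see~\cite{Schmidt})
\begin{equation}\label{eq:cf}
0=d_0<d_1<\cdots,\qquad|\alpha-p_i/q_i|=q^{-d_i-d_{i+1}},\qquad p_{i+1}q_i-p_iq_{i+1}\in\Fq^\times.
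\end{equation}
The differences $d_{i+1}-d_i$ are the degrees of the partial quotients. To state the results of~\cite{Mo} we also need $\tau(\alpha)=\limsup_i(d_{i+1}-d_i)/d_i$ and
\[
E_\alpha(X)=\begin{cases}
d_1&\text{if }X<d_1,\\
\max(d_{j+1}-d_j,\ d_{j+2}-d_{j+1})&\text{if }d_j+d_{j+1}\le X<d_{j+1}+d_{j+2},\ j\ge0.
\end{cases}
\]

\subsection{Main results}
Our theorem asks only that some convergent denominator have degree well between $\kappa$ and $n$.

\begin{theorem}\label{thm:main}
Fix $0<\theta<\frac12$ and $\delta>0$. Assume that $p$ is odd and that
\begin{equation}\label{eq:qcond}
q>p^2e^2\Bigl(1+\frac2{1-2\theta}\Bigr)^2.
\end{equation}
Then~\eqref{eq:asymp} holds for all $\alpha$ and all integers $n\ge n_0$ and $1\le\kappa\le\theta n$ such that
\begin{equation}\label{eq:range}
\kappa+\delta n\le d_i\le n-\delta n\qquad\text{for some }i.
\end{equation}
Here $c>0$, $n_0$ and the implied constants depend on $q,\theta,\delta$ alone.
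\end{theorem}

The two main theorems of~\cite{Mo} are special cases.

\begin{corollary}[Molla {\cite[Theorems~1.2 and~1.3]{Mo}}]\label{cor:molla}
Let $p$ be odd. Then~\eqref{eq:asymp} holds for all $\alpha$, $n\ge n_0$ and $\kappa\ge1$ in each of the following situations, where $E=E_\alpha(n+\kappa)$:
\begin{enumerate}[label=\rm(\alph*)]
\item $0<\varepsilon\le\frac1{10}$, \ $q>p^2e^2(1+2/\varepsilon)^2$ \ and \ $\kappa+\frac12E\le(\frac12-3\varepsilon)n$;
\item $0<\eta\le\frac1{12}$, \ $q>4p^2e^2(1+2/\eta)^2$, \ $\kappa\ge\frac n3$ \ and \ $2\kappa+\frac12E\le(1-4\eta)n$.
\end{enumerate}
Here $c>0$, $n_0$ and the implied constants depend only on $q,\varepsilon$ in \textup{(a)}, and only on $q,\eta$ in \textup{(b)}.
\end{corollary}

For any $\alpha$ one can satisfy~\eqref{eq:range} by taking $n=2d_i$. This gives the next result.

\begin{corollary}\label{cor:all}
Let $p,\theta,q$ be as in Theorem~\ref{thm:main}. For every $\alpha$, the formulas~\eqref{eq:asymp} with $\kappa=\lceil\theta n\rceil$ hold for infinitely many $n$, and so $\theta(\alpha)\ge\theta$. If $\theta(1+\tau(\alpha))<1$, they hold for all large $n$.
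\end{corollary}

This contains~\cite[Corollaries~1.4, 1.5 and~1.7]{Mo}, with their stated ranges of $q$ (see Section~\ref{sec:cor}). The last of these is the result for $\theta<\sqrt2-1$, and Table~\ref{tab:q} compares it with ours.

\begin{table}[ht]\centering
\begin{tabular}{lcc}\toprule
$\theta$ & \cite[Table~1]{Mo} & Corollary~\ref{cor:all}\\\midrule
$0.35$ & $18290\,p^2$ & $435\,p^2$\\
$0.38$ & $82667\,p^2$ & $644\,p^2$\\
$0.41$ & $4.68\cdot10^6\,p^2$ & $1084\,p^2$\\
$0.45$ & -- & $3259\,p^2$\\\bottomrule
\end{tabular}
\medskip
\caption{For odd $p$ and $q$ above these values, $\theta(\alpha)\ge\theta$ for all $\alpha$.}\label{tab:q}
\end{table}

\subsection{Squarefree moduli}
If one wants only the exponent, and not the formulas~\eqref{eq:asymp}, more can be obtained from Sawin's theorem~\cite{Sawin} on primes in progressions to squarefree moduli.

\begin{theorem}\label{thm:sqfree}
Let $\frac12<\lambda<1$, and let $q$ be any prime power with
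\begin{equation}\label{eq:qsawin}
q>e^2\,4^{\frac1{1-\lambda}}\Bigl(\frac1{1-\lambda}-\frac12\Bigr)^2.
\end{equation}
Then $\theta(\alpha)\ge2\lambda-1$ for every $\alpha$.
\end{theorem}

In particular $\theta(\alpha)>\frac13$ for $q\ge2956$, and $\theta(\alpha)>\frac12$ for $q\ge23173$. Molla~\cite[Theorem~1.8]{Mo} proved Theorem~\ref{thm:sqfree} under the hypothesis that $q_i+\Fq q_{i-1}$ contains a squarefree polynomial for infinitely many $i$, and left open the case of general $\alpha$ and prime $q$. Theorem~\ref{thm:sqfree} is a complement: neither it nor Sawin's theorem is used in the proofs of the other results.

\subsection{The idea of the proof}
The overall plan is that of~\cite{Mo}, and has a precedent in~\cite[\S5]{SS}. One writes $\Lambda(f)$ as a sum of $-\mu(D)\deg D$ over the factorisations $f=DB$. The small $D$ produce the main term, and for large $D$ one fixes $B$ and seeks cancellation in $\mu(D)$ along progressions. We treat both ranges differently from~\cite{Mo}.

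\emph{Small divisors.} The error is governed by the number of polynomials $g$ of bounded degree with $\nrm{g\alpha}$ small. They form a vector space, and a single convergent of $\alpha$ bounds its dimension (Lemma~\ref{lem:dim}). The outcome is a function field form of the classical type~I estimate of Vinogradov and Vaughan~\cite{Vinogradov,Vaughan}. It avoids the factor $q^{E/2}$ in~\cite[Lemma~3.2(i)]{Mo}, which is responsible for the exponent $\sqrt2-1$.

\emph{Large divisors.} For fixed $B$, the variable $D$ runs over a Diophantine set attached to $B\alpha$. In~\cite{Mo} this set is parametrised by two consecutive convergents of $B\alpha$, and the argument divides into cases according to their degrees. We never describe the set. Dirichlet's theorem provides one polynomial $Q$ such that the set is invariant under translation by all small multiples of $Q$, and we average over these translations (Proposition~\ref{prop:mobius}). This works in the same way for every $B$. Finding long progressions by Dirichlet's theorem is a standard device in additive combinatorics, going back at least to Roth~\cite{Roth}.

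The only deep result needed is~\cite[Theorem~4.5]{SS}, in the same form as in~\cite{Mo}. We do not need the second M\"obius estimate~\cite[Theorem~5.1]{SS2}, the parametrisation just mentioned, or the separate bounds for degenerate values of $B$. Nor do we need the treatment of well approximable $\alpha$ by Dirichlet characters in~\cite[Theorem~1.6]{Mo}, or the balancing of the two methods. (That theorem is valid for all $q$, and we do not reprove it.)

\subsection{Organisation of the paper}
Sections~\ref{sec:prelim}--\ref{sec:SS} prepare two lemmas and one proposition, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. The corollaries follow in Section~\ref{sec:cor}. Section~\ref{sec:sqfree} is devoted to Theorem~\ref{thm:sqfree}, and Section~\ref{sec:remarks} comments on the hypotheses of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Divisors are taken to be monic, $\mu$ is the M\"obius function, $\deg0=-\infty$ and $x^+=\max(x,0)$. Let $\Delta(n)$ be the largest number of divisors of a nonzero polynomial of degree at most $n$. Fix a nontrivial additive character of $\Fq$, and for $x\in\Kinf$ let $\ee(x)$ be its value at the coefficient of $T^{-1}$ in $x$. The following facts are well known.

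\begin{lemma}\label{lem:elem}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item The sum $\sum_{D\in\M_k}\mu(D)$ is $-q$ for $k=1$, and $0$ for $k\ge2$.
\item Every monic $f$ satisfies $\Lambda(f)=-\sum_{D\mid f}\mu(D)\deg D$.
\item For fixed $q$ we have $\Delta(n)=q^{o(n)}$.
\item For an integer $M\ge0$, the sum $\sum_{\deg G<M}\ee(Gx)$ is $q^M$ if $\nrm x<q^{-M}$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the identity $\sum_D\mu(D)u^{\deg D}=(\sum_Du^{\deg D})^{-1}=1-qu$, and (b) is the M\"obius inverse of $\deg f=\sum_{D\mid f}\Lambda(D)$.

For (c), fix $\epsilon>0$. The number of divisors of $g$ is $|g|^\epsilon\prod_{\pi^r\|g}(r+1)|\pi|^{-r\epsilon}$. The factors with $|\pi|^\epsilon\ge2$ are at most $1$, and the others are bounded in number and in size in terms of $q$ and $\epsilon$.

For (d), the coefficient of $T^{-1}$ in $Gx$ is a linear form in $G$, and it vanishes for all $G$ of degree less than $M$ exactly when $\nrm x<q^{-M}$.
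\end{proof}

\section{Diophantine sets}\label{sec:dioph}

For $\beta\in\Kinf$ and integers $L,M\ge0$, consider the $\Fq$-vector space
\[
H_\beta(L,M)=\{g\in\A:\ \deg g<L,\ \nrm{g\beta}<q^{-M}\}.
\]
It is defined by $M$ homogeneous linear equations in $L$ unknowns.

\begin{lemma}\label{lem:dim}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item For all $\beta$ and $M$ there is a monic $Q$ with $\deg Q\le M$ and $\nrm{Q\beta}<q^{-M}$.
\item If $d=d_i$ is the degree of a convergent denominator of $\alpha$, then
\[
\dim H_\alpha(L,M)\le(L-d)^++(d-M)^+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is Dirichlet's theorem: $H_\beta(M+1,M)\ne\{0\}$, as there are more unknowns than equations.

(b) If $g\ne0$ and $\deg g<d$, then $q_i\nmid gp_i$, so $\nrm{gp_i/q_i}\ge q^{-d}$. Since $|g(\alpha-p_i/q_i)|<q^{-d}$ by~\eqref{eq:cf}, it follows that $\nrm{g\alpha}\ge q^{-d}$. Hence $H_\alpha(d,d)=\{0\}$. On the space $H_\alpha(L,M)$, we can force $\deg g<d$ by $(L-d)^+$ further linear equations, and $\nrm{g\alpha}<q^{-d}$ by $(d-M)^+$ more. Together these equations leave only $g=0$, which gives the bound.
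\end{proof}

\section{\texorpdfstring{The M\"obius function along linear sequences}{The Moebius function along linear sequences}}\label{sec:SS}

We quote the case of~\cite[Theorem~4.5]{SS} with a single M\"obius factor.

\begin{theorem}[Sawin--Shusterman]\label{thm:SS}
Fix $\epsilon_1,\epsilon_2>0$ and $0<\psi<\frac12$. Assume that $p$ is odd and that
\[
q>\Bigl(\frac{pe}{\eta_0}\Bigr)^{\frac2{1-2\psi}},\qquad\text{where}\quad\eta_0=\min\Bigl\{\frac{\epsilon_1}{\epsilon_1+2},\ \frac{\epsilon_1\epsilon_2}{\epsilon_1+\epsilon_2}\Bigr\}.
\]
If $D\in\M_k$ and $Q\in\M_m$, and the integer $t$ satisfies $t\ge\max(\epsilon_1m,\epsilon_2k)$ and $t+m\ne k$, then
\[
\sum_{g\in\M_t}\mu(D+gQ)\ll q^{t(1-\psi/p)}.
\]
The implied constant is determined by $q,\epsilon_1,\epsilon_2,\psi$.
\end{theorem}

There is no hypothesis that $Q$ be squarefree or coprime to $D$. We now transfer this estimate to Diophantine sets, with no condition on $\beta$.

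\begin{proposition}\label{prop:mobius}
Let $p$ be odd, $0<\rho<\frac12$ and $q>p^2e^2(2/\rho-1)^2$. There is $c_0=c_0(q,\rho)>0$ such that
\[
\sum_{D\in\V_k(\beta,\kappa)}\mu(D)\ll_{q,\rho}q^{-c_0k}\,\#\V_k(\beta,\kappa)
\]
for all $\beta\in\Kinf$ and all integers $k,\kappa\ge0$ with $(1-2\rho)k\ge\kappa+2$.
\end{proposition}

\begin{proof}
Put $\F=\V_k(\beta,\kappa)$ and $t=\lceil\rho k\rceil$, so that $\kappa+2t<k$. Lemma~\ref{lem:dim}(a) provides a monic $Q$ of degree $m\le\kappa+t$ with $\nrm{Q\beta}<q^{-\kappa-t}$. Every $g\in\M_t$ then satisfies
\[
\deg(gQ)=t+m<k,\qquad\nrm{gQ\beta}\le q^t\nrm{Q\beta}<q^{-\kappa}.
\]
So $D\mapsto D+gQ$ is a permutation of $\F$, and averaging over $g$ gives
\begin{equation}\label{eq:average}
\sum_{D\in\F}\mu(D)=\sum_{D\in\F}\ q^{-t}\sum_{g\in\M_t}\mu(D+gQ).
\end{equation}

In Theorem~\ref{thm:SS} take $\epsilon_1=\rho/(1-\rho)$ and $\epsilon_2=\rho$. Both terms in the definition of $\eta_0$ equal $\rho/(2-\rho)$. Our hypothesis on $q$ thus reads $q>(pe/\eta_0)^2$, so some $\psi=\psi(q,\rho)>0$ is admissible. Moreover $t\ge\epsilon_2k$, and $t\ge\epsilon_1m$ because $m<k-t\le(1-\rho)k$. Each inner average in~\eqref{eq:average} is therefore $O(q^{-\psi t/p})$, and we may take $c_0=\rho\psi/p$.
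\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The parameters and the decomposition}
The number $\rho_0=\frac{1-2\theta}{2-2\theta}\in(0,\frac12)$ satisfies
\[
\frac2{\rho_0}-1=1+\frac2{1-2\theta},\qquad(1-2\rho_0)(1-\theta)=\theta.
\]
As~\eqref{eq:qcond} is strict, we can fix $0<\rho<\rho_0$ with $q>p^2e^2(2/\rho-1)^2$. Decreasing $\delta$ only weakens~\eqref{eq:range}, so we may assume that
\begin{equation}\label{eq:overlap}
(1-2\rho)(1-\theta-\delta)>\theta.
\end{equation}
Let $d=d_i$ be as in~\eqref{eq:range}, and put $K=(1-\theta-\delta)n$ and $\V=\V_n(\alpha,\kappa)$. We take $n$ large in terms of $q,\theta,\delta$. By Lemma~\ref{lem:elem}(b),
\begin{equation}\label{eq:decomp}
\sum_{f\in\V}\Lambda(f)=-\sum_{k=1}^nk\,\Sigma_k,\qquad\Sigma_k=\sum_{\substack{D\in\M_k,\ B\in\M_{n-k}\\ DB\in\V}}\mu(D).
\end{equation}

\subsection{Small divisors}
Let $1\le k\le K$, so that $k+\kappa\le n-\delta n$. Lemma~\ref{lem:elem}(d) gives
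\[
\Sigma_k=q^{-\kappa}\sum_{\deg G<\kappa}\ \sum_{D\in\M_k}\mu(D)\sum_{B\in\M_{n-k}}\ee(GDB\alpha).
\]
The term $G=0$ equals $q^{n-k-\kappa}\sum_{D\in\M_k}\mu(D)$. For $G\ne0$, write $B=T^{n-k}+B_0$ and apply Lemma~\ref{lem:elem}(d) to the sum over $B_0$. This sum has absolute value $q^{n-k}$ if $GD$ belongs to
\[
H=H_\alpha(k+\kappa,\,n-k),
\]
and vanishes otherwise. By Lemma~\ref{lem:dim}(b) and~\eqref{eq:range},
\[
\dim H\le\max\bigl(0,\ k-(d-\kappa),\ k-(n-d),\ k-(n-k-\kappa)\bigr)\le(k-\delta n)^+.
\]
Hence $H$ has at most $q^{k-\delta n}$ nonzero elements (it has none if $k\le\delta n$). Each of them equals $GD$ for at most $\Delta(n)$ pairs $(G,D)$, and so
\begin{equation}\label{eq:small}
\Bigl|\Sigma_k-q^{n-k-\kappa}\sum_{D\in\M_k}\mu(D)\Bigr|\le\Delta(n)\,q^{n-\kappa-\delta n}.
\end{equation}

\subsection{Large divisors}
Let $K<k\le n$. Since $\kappa\le\theta n$ and $n$ is large,~\eqref{eq:overlap} gives $(1-2\rho)k\ge\kappa+2$. Proposition~\ref{prop:mobius}, applied with $\beta=B\alpha$ for each $B$, yields
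\[
\Sigma_k=\sum_{B\in\M_{n-k}}\ \sum_{D\in\V_k(B\alpha,\kappa)}\mu(D)\ll q^{-c_0k}\sum_{B\in\M_{n-k}}\#\V_k(B\alpha,\kappa).
\]
The last sum counts factorisations $DB$ of elements of $\V$, so it is at most $\Delta(n)\,\#\V$. The difference of two elements of $\V$ lies in $H_\alpha(n,\kappa)$, which has dimension at most $(n-d)+(d-\kappa)$ by Lemma~\ref{lem:dim}(b). Thus $\#\V\le q^{n-\kappa}$, and
\begin{equation}\label{eq:large}
\Sigma_k\ll\Delta(n)\,q^{n-\kappa-c_0K}.
\end{equation}

\subsection{Conclusion}
By Lemma~\ref{lem:elem}(a), the main term in~\eqref{eq:small} is $-q^{n-\kappa}$ for $k=1$ and $0$ for $k\ge2$. Substituting~\eqref{eq:small} and~\eqref{eq:large} in~\eqref{eq:decomp}, we find
\[
\sum_{f\in\V}\Lambda(f)=q^{n-\kappa}\Bigl(1+O\bigl(n^2\Delta(n)(q^{-\delta n}+q^{-c_0K})\bigr)\Bigr).
\]
The powers $\pi^r$ with $r\ge2$ contribute at most $n^2q^{n/2}\le n^2q^{n-\kappa-(1/2-\theta)n}$ to the left side. In view of Lemma~\ref{lem:elem}(c), both formulas in~\eqref{eq:asymp} follow, with any positive $c<\min\bigl(\delta,\ c_0(1-\theta-\delta),\ \frac12-\theta\bigr)$. No constant in the argument depends on $\alpha$. \qed

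\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:molla}]
Take $(\theta,\delta)=(\frac12-3\varepsilon,\,3\varepsilon)$ in case (a), and $(\theta,\delta)=(\frac12-2\eta,\,4\eta)$ in case (b). Then $\kappa\le\theta n$. The quantity $1+\frac2{1-2\theta}$ equals $1+\frac1{3\varepsilon}$ or $1+\frac1{2\eta}$ respectively, so~\eqref{eq:qcond} holds. In both cases
\begin{equation}\label{eq:E}
E\le n-\kappa-2\delta n.
\end{equation}
Indeed, in (a) we have $E\le n-2\kappa-6\varepsilon n$, while in (b) we have $E\le2n-4\kappa-8\eta n$ and $n\le3\kappa$.

If $n+\kappa<d_1$, then $E=d_1>n$, contrary to~\eqref{eq:E}. So the index $j\ge0$ in the definition of $E_\alpha(n+\kappa)$ exists, and $d=d_{j+1}$ satisfies
\[
2d-E\le d_j+d_{j+1}\le n+\kappa<d_{j+1}+d_{j+2}\le2d+E.
\]
With~\eqref{eq:E} this gives $\kappa+\delta n\le d\le n-\delta n$, and Theorem~\ref{thm:main} applies.
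\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Condition~\eqref{eq:qcond} remains true when $\theta$ is replaced by a slightly larger $\theta'<\frac12$. We use Theorem~\ref{thm:main} with $\theta'$, noting that $\kappa=\lceil\theta n\rceil\le\theta'n$ for large $n$. If $n=2d_i$ with $i$ large, then~\eqref{eq:range} holds with $\delta=\frac12-\theta'$. This gives~\eqref{eq:asymp} for infinitely many $n$, and the primes counted there satisfy $\nrm{\alpha\pi}<q^{-\kappa}\le|\pi|^{-\theta}$.

If $\theta(1+\tau(\alpha))<1$, choose $\theta'$ and $\delta>0$ so that also $(\theta'+\delta)(1+\tau(\alpha))<1-\delta$. For large $n$, the least $i$ with $d_i\ge(\theta'+\delta)n$ satisfies $d_i\le(1+\tau(\alpha)+o(1))\,d_{i-1}\le(1-\delta)n$. So~\eqref{eq:range} holds again.
\end{proof}

The hypotheses of each of~\cite[Corollaries~1.4, 1.5 and~1.7]{Mo} imply either that $\theta<\frac12-3\varepsilon$ with $q$ as in Corollary~\ref{cor:molla}(a), or that $\theta<\frac12-2\eta$ with $q$ as in Corollary~\ref{cor:molla}(b). Either way~\eqref{eq:qcond} holds. The one assertion there about all large $n$ is~\cite[Corollary~1.4(a)]{Mo}, whose hypothesis implies $\theta(1+\tau(\alpha))<1$. All three results therefore follow from Corollary~\ref{cor:all}.

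\section{Squarefree moduli: proof of Theorem~\ref{thm:sqfree}}\label{sec:sqfree}

Here $p$ may be any prime, and $\varphi$ is the Euler function. The input is the following.

\begin{theorem}[Sawin {\cite[Theorem~1.2]{Sawin}}]\label{thm:sawin}
If $0<\lambda<1$ and $q$ satisfy~\eqref{eq:qsawin}, there is $c_1=c_1(q,\lambda)>0$ such that
\[
\sum_{\substack{h\in\M_n\\ h\equiv b\bmod f}}\Lambda(h)=\frac{q^n}{\varphi(f)}+O_{q,\lambda}\bigl(q^{(n-\deg f)(1-c_1)}\bigr)
\]
whenever $f$ is monic and squarefree, $\deg f\le\lambda n$ and $(b,f)=1$.
\end{theorem}

In~\cite[\S5]{Mo} the modulus is sought among the polynomials $q_i+\Fq q_{i-1}$. We allow instead $Wq_i+q_{i-1}$ with $\deg W=o(d_i)$. This costs nothing in the exponent, and a squarefree choice then always exists. Much stronger results than the next lemma were proved by Carmon~\cite{Carmon}. We include a direct proof, which uses $p$-th powers in the manner of Poonen~\cite{Poonen}.

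\begin{lemma}\label{lem:sqfree}
Let $v\in\M_d$, and let $u$ be coprime to $v$ with $\deg u<d$. Then $Wv+u$ is squarefree for some monic $W$ with $\deg W=o(d)$ as $d\to\infty$, uniformly in $u$ and $v$.
\end{lemma}

\begin{proof}
Choose $W_0\in\{0,T\}$ such that $R=u'v-uv'+W_0'v^2$ is nonzero, where the dash denotes $d/dT$. Let $w$ be the number of primes dividing $R$. Since $2^w\le\Delta(2d)$, we have $w=o(d)$. Put $\ell=2w+1$, and for $s\in\M_\ell$ put $f_s=(s^p+W_0)v+u$. Then $f_s'v-f_sv'=R$, so any repeated prime factor of $f_s$ divides $R$. It is thus enough to find $s$ with $(f_s,R)=1$, and to take $W=s^p+W_0$.

A prime factor of $v$ divides no $f_s$. Any other prime $\pi$ divides $f_s$ for $s$ in exactly one class modulo $\pi$, because the $p$-th power map is bijective on $\A/(\pi)$. A class modulo any nonzero $m\in\A$ contains $q^\ell/|m|$ elements of $\M_\ell$, up to an error of at most $1$. By inclusion--exclusion, the number of suitable $s$ is at least
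\[
q^\ell\prod_{\pi\mid R,\ \pi\nmid v}\bigl(1-|\pi|^{-1}\bigr)-2^w\ge2^{\ell-w}-2^w>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqfree}]
Let $d=d_i$ with $i\to\infty$. Take $W$ from Lemma~\ref{lem:sqfree} with $u=q_{i-1}$ and $v=q_i$, and put
\[
f=Wq_i+q_{i-1},\qquad a=Wp_i+p_{i-1}.
\]
Then $f$ is monic and squarefree, and $|f|=|W|q^d=q^{d+o(d)}$. By~\eqref{eq:cf} we have $aq_i-fp_i\in\Fq^\times$ and $|f\alpha-a|\le|W|q^{-d}$. Hence $(a,f)=1$ and $|\alpha-a/f|\le q^{-2d}$.

As in~\cite[\S5]{Mo}, we avoid prime powers by working in prime degree. Let $n$ be the least prime number with $\lambda n\ge\deg f$. The prime number theorem gives $d=(\lambda+o(1))n$. By Theorem~\ref{thm:sawin}, the sum of $\Lambda(h)$ over $h\in\M_n$ with $ah\equiv1\bmod f$ is at least $(1+o(1))q^{n-\deg f}$, which tends to infinity. The proper prime powers in $\M_n$ are $n$-th powers of linear polynomials, and contribute at most $q$. So for large $i$ there is $\pi\in\PP_n$ with $a\pi\equiv1\bmod f$, and it satisfies
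\[
\nrm{\alpha\pi}\le\max\bigl(|f|^{-1},\,q^{n-2d}\bigr)=q^{n-2d}=|\pi|^{-(2\lambda-1)+o(1)}.\qedhere
\]
\end{proof}

\section{Limits of the method}\label{sec:remarks}

\subsection{The condition on the convergents}
Apart from the margins $\delta n$, condition~\eqref{eq:range} cannot be weakened. Suppose that $1\le d_i\le\kappa<n<d_{i+1}$. If $f\in\M_n$ is not a multiple of $q_i$, then $\nrm{fp_i/q_i}\ge q^{-d_i}>|f(\alpha-p_i/q_i)|$, and so $\nrm{\alpha f}\ge q^{-\kappa}$. Every element of $\V_n(\alpha,\kappa)$ is then a proper multiple of $q_i$, and none is prime.

\subsection{\texorpdfstring{The exponent $\frac12$}{The exponent 1/2}}
Our estimate for small divisors needs $k<n-\kappa$, and Proposition~\ref{prop:mobius} needs $k>\kappa$. These ranges cover all $k$ only when $\kappa<n/2$. This is the obstruction described in~\cite[\S10]{Mo}, and our proof of~\eqref{eq:asymp} does not remove it. Theorem~\ref{thm:sqfree} passes the exponent $\frac12$ only by using a different input.

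\end{document}
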